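\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
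\DeclareMathOperator{\logit}{logit}

\title{Sampling dense exponential random graphs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{approximate counting, exponential random graphs, Glauber dynamics, graphons, stochastic block model}
\subjclass[2020]{05C80, 60K35, 65C05, 68W20}

\begin{document}

\begin{abstract}
We consider two computational problems for dense exponential random graph models: drawing a sample and computing the normalizing constant. We solve both in polynomial time for every Hamiltonian whose optimal graphons are step functions. No condition is placed on the signs or sizes of the coefficients, or on the uniqueness or nondegeneracy of the optimizers. We verify the hypothesis for, among others, all linear combinations of clique densities. In particular, the edge-triangle model can be sampled in polynomial time at every value of its parameters, including critical points and the phase with broken symmetry. The algorithm attaches to each vertex a noisy copy of its degrees into the blocks of a block model. Given these variables, Glauber dynamics equilibrates quickly. Their own law is determined up to a bounded factor by finitely many power sums, and can be sampled by dynamic programming.
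\end{abstract}

\maketitle

\section{Introduction}

Most uses of a Gibbs measure on a large finite set come down to two tasks: drawing a sample and computing the normalizing constant. The usual tool for both is a local Markov chain, such as the Glauber or Metropolis chain. When the free energy has several wells, such a chain can be trapped for an exponentially long time. One must then ask whether the difficulty lies with the chain or with the measure.

In this paper the set consists of the simple graphs on $n$ vertices, and the Hamiltonian is a linear combination of homomorphism densities. These measures are the dense exponential random graph models. Athreya, Pal, Somani and Tripathi~\cite{APST} showed that a relaxed Metropolis chain follows, in an iterated limit, the gradient flow on graphons of~\cite{OPST}. They deduced an exponential rate of convergence for strongly convex Hamiltonians. They also observed that the samplers used in practice for these models generally come without a bound on their running time.

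The bounds that are known mostly concern \emph{ferromagnetic} models, in which every coefficient except that of the edge is nonnegative. Bhamidi, Bresler and Sly~\cite{BBS} proved that Glauber dynamics then mixes in $\Theta(n^2\log n)$ steps at high temperature and needs $e^{\Omega(n)}$ steps at low temperature. Bresler, Nagaraj and Nichani~\cite{BNN} showed that a suitable Erd\H{o}s--R\'enyi initialization restores fast sampling outside an exceptional set of parameters. They left open the estimation of the normalizing constant, and of the weights of coexisting phases. The attractive two-star model is an Ising model and falls under~\cite{JS}. For general signs, rapid mixing is known under weak-coupling conditions of Dobrushin type~\cite{RR}. Beyond these, the logarithm of the normalizing constant is known up to $o(n^2)$~\cite{CD}, and the measure is within Hamming distance $o(n^2)$ of a mixture of block models~\cite{EG}. Neither statement gives control in total variation. If the model is allowed to be part of the input, both tasks are hard~\cite{BDE}.

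We show that, for a fixed model, both tasks can be carried out in polynomial time as soon as the optimal graphons have finitely many blocks (Theorem~\ref{thm:main}). We then prove that they do for a class of models that contains the edge-triangle model at all real parameters (Theorem~\ref{thm:pod}). Section~\ref{sec:defs} gives the definitions, Section~\ref{sec:results} states the results and describes the algorithm, and Section~\ref{sec:example} discusses an example.

\subsection{Graphons, exponential random graphs and step functions}\label{sec:defs}

A \emph{kernel} is a bounded symmetric measurable function on $[0,1]^2$, and $\cW$ is the set of kernels with values in $[0,1]$. A symmetric $n\times n$ matrix is identified with a kernel that is constant on the squares of the $n\times n$ grid. A graph is identified with its adjacency matrix. For a simple graph $F$ put $t(F,W)=\int\prod_{ab\in E(F)}W(x_a,x_b)\,dx$. We fix once and for all a finite sum
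\[
H(W)=\sum_F\beta_F\,t(F,W),\qquad \beta_F\in\R,
\]
over simple graphs without isolated vertices. The coefficients are assumed computable to $b$ bits in time polynomial in $b$. The model is the probability measure
\[
\mu_n(X)=Z_n^{-1}e^{\cH(X)},\qquad \cH(X)=\tfrac{n^2}{2}H(X),
\]
on simple graphs $X$ with vertex set $[n]$. Its free energy functional is
\[
\Phi(W)=H(W)-\int_{[0,1]^2}\big(W\log W+(1-W)\log(1-W)\big),\qquad W\in\cW .
\]
Chatterjee and Diaconis~\cite[Section 3]{CD} proved that the maximizers of $\Phi$ form a nonempty compact set in the cut metric $\delta_\square$. They also proved that for each $\eta>0$ a sample from $\mu_n$ lies within distance $\eta$ of this set, except with probability $O(e^{-c(\eta)n^2})$.

\begin{definition}
A \emph{step kernel} is a kernel that is constant on the products $I_\ell\times I_{\ell'}$ of a finite measurable partition of $[0,1]$. We call $H$ \emph{multipodal} if every maximizer of $\Phi$ is almost everywhere equal to a step kernel.
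\end{definition}

The term is that of Radin, Ren and Sadun~\cite{RRS}, who observed this structure numerically for entropy maximizers under density constraints. It is proved for star constraints in~\cite{KRRS}, and generic constraints are studied in~\cite{ARW}. The definition allows infinitely many maximizers, and it allows them to be degenerate.

\subsection{Sampling at every parameter}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $H$ be multipodal. There are a constant $c>0$ and a randomized algorithm with the following property. Given $n$ and $\eps\in[e^{-n^c},1/2]$, it runs in time polynomial in $n$ and $1/\eps$ and returns
\begin{enumerate}
\item a graph whose law is within total variation distance $\eps$ of $\mu_n$;
\item a number $\widehat Z$ that satisfies $|\widehat Z/Z_n-1|\le\eps$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pod}
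The Hamiltonian $H$ is multipodal, and so Theorem~\ref{thm:main} applies, in each of the following cases.
\begin{enumerate}
\item Every $F$ is complete multipartite, and $\beta_F\ge0$ unless $F$ is a clique. The coefficients of the cliques are arbitrary.
\item Every $F$ is a disjoint union of stars. All coefficients are arbitrary.
\item The model is ferromagnetic.
\end{enumerate}
\end{theorem}

Case (3) is contained in~\cite[Section 4]{CD}, where the maximizers are shown to be constant. Case (2) follows the argument of~\cite{KRRS}. Case (1) requires a different proof.

The algorithm has three layers. First, it enumerates block models with a bounded number of blocks. One of them describes a typical graph up to an error $n^{-\gamma}$ \emph{at every vertex} (Proposition~\ref{prop:typical}). The key input is Ax's theorem on functional transcendence~\cite{Ax}, which shows that the equation for the neighborhood of a single vertex has only isolated solutions.

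Second, it attaches to each vertex an \emph{anchor}, a noisy copy of its vector of degrees into the blocks. Conditioning on the anchors removes every unstable or flat direction of the free energy near the block model. Glauber dynamics then equilibrates quickly (Proposition~\ref{prop:local}).

Third, it samples the anchors. There are $n$ of them and they interact strongly, so they cannot be enumerated. We show that their weight is determined, up to a bounded factor, by a bounded number of power sums (Proposition~\ref{prop:moments}). These take polynomially many values, so dynamic programming and rejection sampling apply.

Several of the tools are borrowed. Auxiliary Gaussian variables were combined with enumeration by Koehler, Lee and Risteski~\cite{KLR} for Ising models of low rank. Their running time is exponential in the rank, which here is of order $n$. Our gradient estimate is a discrete Bakry--\'Emery computation in the spirit of~\cite{BCDP}, used with a Feynman--Kac formula as in~\cite{CFG}. The proof of Proposition~\ref{prop:moments} is modelled on the Dyson--Schwinger method~\cite{Gui}. Overlapping block models are handled as in~\cite{KLM}.

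\begin{remark}
We do not prove that every $H$ is multipodal, so outside the cases of Theorem~\ref{thm:pod} our result is conditional. The degree of the polynomial depends on $H$ through a compactness argument, and we do not estimate it. Accuracies below $e^{-n^c}$ are not covered.
\end{remark}

\subsection{An example from extremal graph theory}\label{sec:example}

Take $H=\alpha\,t(K_2,\cdot)+\beta\,t(K_3,\cdot)$. For $\beta>0$ there is a curve of first-order transitions that ends at a critical point~\cite{RY}. Near it the local chains are exponentially slow~\cite{BBS}, and on it the results of~\cite{BNN} do not give a sampler. For fixed $\alpha$ and very negative $\beta$ the maximizers are not constant~\cite{CD}. The ray $\beta=-4\alpha<0$ is the relaxation of Mantel's problem that is simulated in~\cite[Section 1.3]{APST}, where the chain is seen to approach a bipartite graph.

By Theorem~\ref{thm:pod}(1), the model can be sampled and $Z_n$ can be approximated in polynomial time for every $(\alpha,\beta)\in\R^2$. The proof does not use the location of any phase boundary, or any formula for the maximizers.

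\section{Block structure of typical graphs}

The main result of this section is Proposition~\ref{prop:typical}. It is the only step in the proof of Theorem~\ref{thm:main} that depends on multipodality.

\subsection{Background and notations}

Throughout, $n$ is large; bounded $n$ can be treated by enumeration. The constants $C,c>0$ depend only on $H$ and on quantities already fixed in terms of $H$. A quantity is \emph{negligible} if it is at most $e^{-n^c}$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $\sigma(u)=1/(1+e^{-u})$ and $\logit=\sigma^{-1}$.

\subsubsection{Norms and derivatives}
For a kernel $U$ let $U_x=U(x,\cdot)$. The cut norm, the operator norm on $L^2[0,1]$ and the row norm satisfy
\[
\|U\|_\square\le\|U\|_\op\le\|U\|_\row:=\sup_x\|U_x\|_1 .
\]
Given a partition $I_1,\dots,I_k$ of $[0,1]$, put
\[
r_U(x)=\Big(\int_{I_\ell}U_x\Big)_{\ell\le k},\qquad b_U=\Big(\int_{I_\ell\times I_{\ell'}}U\Big)_{\ell,\ell'\le k},\qquad \rho(U)=\|U\|_\op+\sup_x|r_U(x)|_\infty .
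\]
Thus $\rho(U)\le2\|U\|_\row$. A \emph{coloring} is a surjection $\chi\colon[n]\to[k]$. We regard it as such a partition.

For $W\in\cW$ and bounded complex functions $f,g$ on $[0,1]$, define
\[
h_W(f,g)=\frac12\sum_F\beta_F\sum_{(a,b)}\int\prod_{c\sim a,\,c\ne b}f(x_c)\prod_{c\sim b,\,c\ne a}g(x_c)\prod_{cd\in E(F-a-b)}W(x_c,x_d)\,dx ,
\]
where $(a,b)$ runs over the oriented edges of $F$. Put $G_W(f)(y)=h_W(f,W_y)$. The $L^2$ gradient of $H$ is $DH(W)(x,y)=h_W(W_x,W_y)$, so its row at $x$ is $G_W(W_x)$. Separating pairs of adjacent edges from pairs of disjoint edges gives
\[
D^2H(W)[U,V]=2\int\langle DG_W(W_x)U_x,V_x\rangle\,dx+B_W[U,V],
\]
where $B_W$ collects the disjoint pairs.

\begin{lemma}\label{lem:count}
Let $W,W'\in\cW$, and let all functions $f,g$ below be bounded by $4$.
\begin{enumerate}
\item[(a)] $\|DH(W)-DH(W')\|_\infty\le C\|W-W'\|_\row$, and $h_W(f,g)$ is $C$-Lipschitz in each argument for the $L^1$ norm.
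\item[(b)] $\|G_W(f)-G_{W'}(f)\|_1\le C\|W-W'\|_\square$.
\item[(c)] The operator $DG_W(f)-DG_{W'}(f)$ and the form $B_W-B_{W'}$ have norm at most $C\|W-W'\|_\square^{1/2}$ on $L^2$.
\item[(d)] If $A\in\cW$ is a step kernel, then $G_A(f)$ is constant on each block, and its values are polynomials in the numbers $\int_{I_\ell}f$. Likewise $B_A[U,V]$ is a bilinear form in $b_U,b_V$. The degrees and coefficients are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (d) is clear. Part (a) holds because every edge of $F$ other than $ab$ has an endpoint that is integrated over. For the rest, recall the counting lemma~\cite[Section 10.5]{Lov}. If the edges and vertices of a simple graph carry bounded functions, then replacing $W$ by $W'$ on one edge changes the integral of their product by at most $C\|W-W'\|_\square$. Testing against a bounded function gives (b). The same argument bounds the operators in (c) from $L^\infty$ to $L^1$. They have bounded densities, so they are also bounded from $L^1$ to $L^\infty$, and interpolation gives (c).
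\end{proof}

It follows that, for a step kernel $A$ with a bounded number of blocks,
\begin{equation}\label{eq:nearA}
\|DH(W)-DH(A)\|_\row\le C\rho(W-A),\qquad \|D^2H(W)-D^2H(A)\|\le C\rho(W-A)^{1/2},
\end{equation}
where the second norm is that of bilinear forms on $L^2$.

\subsubsection{Glauber dynamics}
We write $e,e'$ for pairs of distinct vertices, $X^e$ for the graph $X$ with $e$ flipped, and $\nabla_ef$ for the value of $f$ with $e$ present minus its value with $e$ absent. For $e\ne e'$ put $w_{ee'}=n^{2-|e\cup e'|}$. Then $\sum_{e'}w_{ee'}\le3$ and $\sum_{e'}w_{ee'}^2\le3/n$. A homomorphism that sends two edges to the same pair has one free vertex fewer. Hence, writing $\partial_e$ for the partial derivatives of the polynomial $\cH$,
\begin{equation}\label{eq:disc}
\begin{gathered}
\nabla_e\cH=DH(X)(e)+O(1/n),\qquad \partial_e^2\cH=O(1/n),\\
\nabla_e\nabla_{e'}\cH=\partial_e\partial_{e'}\cH+O(w_{ee'}/n)=O(w_{ee'}).
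\end{gathered}
\end{equation}

In the Glauber dynamics for a Hamiltonian $\cH$, each pair has a Poisson clock of rate one. When the clock of $e$ rings, a uniform variable is drawn, and $X_e$ is set to $1$ if this variable is below $\pi_e(X)=\sigma(\nabla_e\cH(X))$ and to $0$ otherwise. The chain is reversible for $e^{\cH}$. Its generator is $L=\sum_e(\pi_e-X_e)\nabla_e$, and we write $P_t=e^{tL}$.

For a symmetric matrix $W$ with entries in $[0,1]$, let $\G(W)$ be the random graph with independent edges of probabilities $W_e$. For a fixed coloring with boundedly many colors, $Y\sim\G(W)$ satisfies w.o.p.
\begin{equation}\label{eq:conc}
\max_e|DH(Y)(e)-DH(W)(e)|\le n^{-2/5},\qquad \rho(Y-W)\le n^{-2/5}.
\end{equation}
This follows from the bounded differences inequality and the standard bound on the norm of a random matrix.

\subsection{Typical graphs are block models}

We first show that $\mu_n$ is close, in every row, to a mixture of product measures that nearly solve the Euler--Lagrange equation. Compare~\cite{EG}, where the errors are averaged over all pairs.

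\begin{lemma}\label{lem:mixture}
A sample $X\sim\mu_n$ can be coupled with a random symmetric matrix $W$, and a graph $Y$ of conditional law $\G(W)$ given $W$, so that w.o.p.
\[
\|X-Y\|_\row\le n^{-1/3},\qquad \|\logit W-DH(W)\|_\infty\le n^{-1/3}.
\]
\end{lemma}

\begin{proof}
Run the stationary Glauber dynamics up to time $T=\log n$, and put $X=X_T$ and $W_e=\pi_e(X_0)$. Fix $e$, and let $M_t=\pi_e(X_t)-\pi_e(X_0)-\int_0^tL\pi_e(X_u)\,du$. Let $\widehat M$ be the same martingale for the reversed process, which has the same law. Then
\[
2\big(\pi_e(X_t)-\pi_e(X_0)\big)=M_t-(\widehat M_T-\widehat M_{T-t}),
\]
which is the decomposition of Lyons and Zheng~\cite{LZ}. By~\eqref{eq:disc}, both martingales have jumps $O(1/n)$ and predictable quadratic variation $O(T/n)$. By Bernstein's inequality for martingales, w.o.p.\ $|\pi_e(X_t)-W_e|\le n^{-2/5}$ for all $e$ and $t\le T$.

Run a second process with the same clocks and uniform variables, with constant update probabilities $W_e$, from an independent sample of $\G(W)$. Let $Y$ be its state at time $T$. On the event above, $X_e\ne Y_e$ requires that $e$ was never updated, or that its last uniform variable fell within $n^{-2/5}$ of $W_e$. Given $X_0$, these events are independent and have probability $O(n^{-2/5})$. So $\|X-Y\|_\row=O(n^{-2/5})$ w.o.p.

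By~\eqref{eq:disc}, Lemma~\ref{lem:count}(a) and~\eqref{eq:conc}, consecutive terms of the list
\[
\logit W_e,\quad \logit\pi_e(X),\quad DH(X)(e),\quad DH(Y)(e),\quad DH(W)(e)
\]
differ by $O(n^{-2/5})$. Here $W$ has zero diagonal. Finally replace each $W_{ii}$ by $\sigma(DH(W)(i,i))$, which changes $DH(W)$ by $O(1/n)$.
\end{proof}

The next proposition says that near a step kernel there are boundedly many possible rows, with a polynomial rate. It is proved in Section~\ref{sec:cover}.

\begin{proposition}\label{prop:cover}
For every step kernel $A\in\cW$ there are $\eta,\gamma>0$ and $M<\infty$ with the following property. If $W\in\cW$, $\|W-A\|_\square\le\eta$ and $0<\epsilon\le\eta$, then the functions $f\colon[0,1]\to[0,1]$ with $\|f-\sigma(G_W(f))\|_\infty\le\epsilon$ are covered by $M$ balls of radius $\epsilon^\gamma$ in $L^1$.
\end{proposition}

Assume from now on that $H$ is multipodal. Apply the proposition to every maximizer, and use compactness of the set of maximizers. We obtain $M$, $\gamma\le1/3$, and a $\delta_\square$-neighborhood of this set on which the following holds: if $\|\logit W-DH(W)\|_\infty\le n^{-1/3}$, then the rows of $W$ are covered by $M$ balls of radius $n^{-\gamma}$. We fix these $M$ and $\gamma$. We also fix $c_0>0$ such that $\sigma(DH(W))\in[2c_0,1-2c_0]$ for all $W\in\cW$.

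Let $\kappa\in(0,1)$. Its value will be chosen in Proposition~\ref{prop:local}, in terms of $H$ and $M$ only. Define the scales
\[
\delta_0=n^{-\gamma/2},\qquad \delta_{q+1}=\delta_q^{\kappa/8}.
\]

\begin{definition}
A \emph{description} is a triple $\fd=(\delta,\chi,A)$. Here $\delta\in\{\delta_0,\dots,\delta_{M^2}\}$, $\chi$ is a coloring with $k\le M$ colors, and $A$ is a step kernel on the blocks of $\chi$ with values in $n^{-1}\Z\cap[c_0,1-c_0]$. We require
\begin{enumerate}
\item[(D1)] $\|\logit A-DH(A)\|_\infty\le\delta$;
\item[(D2)] $\|A_x-A_y\|_1\ge\delta^{\kappa/2}$ whenever $\chi(x)\ne\chi(y)$.
\end{enumerate}
The description \emph{fits} $X$ if $\rho(X-A)\le\delta/2$. Its \emph{region} is $\cR(\fd)=\{X:\rho(X-A)\le\delta^\kappa\}$.
\end{definition}

Blocks may be arbitrarily small, even single vertices. Note that $n^{-1/6}\le\delta\le n^{-c}$.

\begin{proposition}\label{prop:typical}
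\begin{enumerate}
\item W.o.p., a sample from $\mu_n$ is fitted by some description.
\item For every graph $X$ one can compute in polynomial time a list of at most $n^C$ descriptions that includes all $\fd$ with $X\in\cR(\fd)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W,Y$ be as in Lemma~\ref{lem:mixture}. W.o.p.\ $\|X-W\|_\square=o(1)$, so $W$ lies in the neighborhood above and its rows are covered by $M$ balls of radius $n^{-\gamma}$. Assign each row to one of these balls.

The $M^2+1$ intervals $(\delta_q^2,\delta_q^{\kappa/4}]$ are disjoint, so one of them contains no distance between two centers. Let $\delta$ be the corresponding scale. Being within distance $\delta^2$ is then an equivalence relation on the centers, and it defines a coloring $\chi$ that depends only on $W$. Rows of the same color are within $3\delta^2$ of each other, and rows of different colors are at least $\frac12\delta^{\kappa/4}$ apart.

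By Lemma~\ref{lem:count}(a), $|W(x,y)-W(x',y)|\le C\|W_x-W_{x'}\|_1+Cn^{-1/3}$. Hence $W$ varies by $O(\delta^2)$ on each product of blocks. Choosing one entry from each product and rounding gives $A$ with $\|W-A\|_\infty=O(\delta^2)$. Conditions (D1) and (D2) follow. By~\eqref{eq:conc} we have $\rho(X-A)=O(\delta^2)$, which proves (1).

If $X\in\cR(\fd)$, then $\|\sigma(DH(X))-A\|_\row\le C\delta^\kappa$ by~\eqref{eq:nearA} and (D1). By (D2), two vertices have the same color exactly when their rows in $\sigma(DH(X))$ are within $\frac12\delta^{\kappa/2}$ in $L^1$. So $X$ and $\delta$ determine $\chi$ up to the names of the colors. There are at most $n^{M^2}$ choices for the values of $A$, which proves (2).
\end{proof}

We write $\fd(X)$ for the first description on the list that fits $X$, if there is one. The description found in (1) satisfies all the defining inequalities with room to spare. It is therefore enough to test them in finite precision, and we do not comment further on rounding.

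\section{Dynamics}

In Section~\ref{sec:anchored} we study Glauber dynamics given a description and the anchors. In Section~\ref{sec:sampler} we assemble the algorithm and prove Theorem~\ref{thm:main}.

\subsection{The anchored chain}\label{sec:anchored}

Fix a description $\fd=(\delta,\chi,A)$ and write $\cR=\cR(\fd)$. An \emph{anchor configuration} is a sequence $\bs=(s_i)_{i\le n}$ in $\R^k$ with $|s_i|_\infty\le\delta$. For a constant $\lambda$ chosen below and $\tau\in[0,1]$, let
\[
\cH_\bs(X)=\cH(X)-\frac{\lambda n}{2}\sum_i|r_{X-A}(i)-s_i|^2,\qquad
\cH_{\bs,\tau}=\tau\cH_\bs+(1-\tau)\sum_e\logit(A_e)X_e .
\]
Put $Z_\tau(\bs)=\sum_{X\in\cR}e^{\cH_{\bs,\tau}(X)}$, and let $\nu_{\bs,\tau}$ be the corresponding probability measure on $\cR$. The \emph{anchored chain} is the Glauber dynamics for $\cH_{\bs,\tau}$ on all graphs; it is not confined to $\cR$. In this subsection $\pi_e$, $L$ and $P_t$ refer to this chain. The bounds on second derivatives in~\eqref{eq:disc} remain valid for it. All estimates are uniform in $\fd$, $\bs$ and $\tau$.

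The Hessian at $A$ is the symmetric operator $\cA$ on kernels given by
\[
\langle\cA U,V\rangle=\tau\Big(D^2H(A)[U,V]-2\lambda\int r_U\cdot r_V\Big)
=2\int r_U(x)\cdot\Lambda_{\chi(x)}r_V(x)\,dx+\tau B_A[U,V].
\]
The second form, with symmetric $k\times k$ matrices $\Lambda_\ell$, comes from Lemma~\ref{lem:count}(d). By that lemma we can fix $\lambda>0$, depending only on $H$ and $M$, so that $\cA$ and all the $\Lambda_\ell$ are negative semidefinite. Let $S$ denote the kernel $A(1-A)$, and also pointwise multiplication by it. Put $\cU_t=e^{t(S\cA-1)}$.

\begin{lemma}\label{lem:linear}
The difference $\cU_tU(x,y)-e^{-t}U(x,y)$ is a linear combination of the coordinates of $r_U(x)$, $r_U(y)$ and $b_U$. The coefficients depend on $x,y$ only through their colors, and are at most $Ce^{-t/2}$.
\end{lemma}

\begin{proof}
The value $\cA U(x,y)$ is such a linear combination, with bounded coefficients. So along the flow $\cU_t$, the pair $(r_U(x),b_U)$ solves a closed linear system with bounded coefficients. This system is block triangular.

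The diagonal block for $r_U(x)$ is $\Delta\Lambda_{\chi(x)}-1$, where $\Delta$ is a positive diagonal matrix. The diagonal block for $b_U$ is conjugate to $S\cA-1$ acting on step kernels. In both cases the eigenvalues are real and at most $-1$. The dimension is bounded, so the fundamental matrix is at most $Ce^{-t/2}$. Now use $\cU_tU=e^{-t}U+\int_0^te^{u-t}S\cA\,\cU_uU\,du$.
\end{proof}

\begin{proposition}\label{prop:local}
There is $\kappa>0$, depending only on $H$ and $M$, for which the following hold.
\begin{enumerate}
\item A sample $X\sim\nu_{\bs,\tau}$ can be coupled with $Y\sim\G(A)$ so that $\|X-Y\|_\row\le\delta^{2\kappa}$ w.o.p.
\item There is $t_*\le n$ such that $\|P_{t_*}(X,\cdot)-\nu_{\bs,\tau}\|_{\mathrm{TV}}$ is negligible for every $X\in\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the limiting flow.} Let
\[
\bar h(W)(x,y)=\logit A+\tau\big(DH(W)-DH(A)\big)-\tau\lambda\big(r_{W-A}(x)_{\chi(y)}+r_{W-A}(y)_{\chi(x)}\big).
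\]
By (D1) and~\eqref{eq:disc}, $\pi_e(X)=\sigma(\bar h(X)(e))+O(\delta)$ for all $X$. Consider the flow $\dot W=\sigma(\bar h(W))-W$ on $\cW$. We claim that for some constant $\eta_0>0$,
\begin{equation}\label{eq:flow}
\rho(W(0)-A)\le\eta_0\quad\Longrightarrow\quad\|W(t)-A\|_\infty\le Ce^{-t/3}\ \text{ for all }t\ge0 .
\end{equation}
By~\eqref{eq:nearA} and Gr\"onwall's inequality, $\rho(W(t)-A)\le\eta_0e^{Ct}$. Duhamel's formula and~\eqref{eq:nearA} then give $\|W(t)-A\|_\row\le e^{-t}+C\eta_0e^{Ct}$. A second use of the formula, with Lemma~\ref{lem:count}(a), gives
\[
\|W(t)-A\|_\infty\le C(1+t)e^{-t}+C\eta_0e^{Ct}.
\]
So for small $\eta_0$ the flow enters any prescribed $L^\infty$ ball around $A$ at a bounded time. The vector field has bounded second derivative on bounded subsets of $L^\infty$. It vanishes at $A$, and its linearization there generates $\cU_t$. Thus~\eqref{eq:flow} follows from Lemma~\ref{lem:linear} and the principle of linearized stability.

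\emph{Step 2: the chain follows the flow.} Let $\rho(X_0-A)\le\eta_0$ and $W(0)=X_0$. Run a process $Y_t$ from $X_0$ with the same clocks and uniform variables as $X_t$, but with update probabilities $\sigma(\bar h(W(t))(e))$. Then $Y_t\sim\G(W(t))$. By~\eqref{eq:conc} and a union bound over the rings, w.o.p.\ $|\bar h(Y_{t-})(e)-\bar h(W(t))(e)|\le\delta$ at every ring up to time $\log n$.

On this event there is a constant $K_0\ge1$ such that, at a ring, the two update probabilities differ by at most $K_0\max(\delta,\|X_{t-}-Y_{t-}\|_\row)$. Put $K=8K_0$ and $T=\log(1/\delta)/(2K)$. Call a ring at time $t$ \emph{dangerous} if its uniform variable is within $K_0\delta e^{Kt}$ of the update probability of $Y$. The number of dangerous rings at a given vertex up to time $t$ is Poisson, with mean at most $n\delta e^{Kt}/4$. Apply the Poisson tail bound at the times when $e^{Kt}$ doubles. We find that w.o.p.\ this number is at most $n\delta e^{Kt}$, for all vertices and all $t\le T$. By induction over the rings, only dangerous rings create disagreements, and so
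\[
\|X_t-Y_t\|_\row\le\delta e^{Kt}\le\delta^{1/2},\qquad t\le T .
\]
For $t\in[T/2,T]$, \eqref{eq:flow} gives $\|W(t)-A\|_\infty\le C\delta^{1/(12K)}$. Set $\kappa=1/(25K)$. Then $X_t$ can be coupled with $\G(A)$ to within row distance $\delta^{2\kappa}$ w.o.p., and in particular $X_t\in\cR$ w.o.p. Since $\delta^\kappa\le\eta_0$, the Markov property extends both statements to each fixed $t\in[T/2,n]$.

Write $\nu=\nu_{\bs,\tau}$. For such $t$ and $X\in\cR$, reversibility gives $(\nu P_t)(X)=\nu(X)P_t(X,\cR)$. Therefore $\|\nu P_t-\nu\|_{\mathrm{TV}}$ is negligible, and (1) follows.

\emph{Step 3: a gradient estimate.} Let $0\le f\le1$, $u_e=\nabla_eP_tf$ and $J_{ee'}=\nabla_e\pi_{e'}$. Then $J_{ee}=0$, and $J_{ee'}=O(w_{ee'})$ otherwise. The product rule $\nabla_e(gg')=g(X)\nabla_eg'+g'(X^e)\nabla_eg$ gives
\[
\partial_tu_e=Lu_e-u_e+\sum_{e'}J_{ee'}u_{e'}(X^e),\qquad u_{e'}(X^e)=u_{e'}\pm\nabla_{e'}u_e .
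\]
Also $L(u_e^2)=2u_eLu_e+\sum_{e'}|\pi_{e'}-X_{e'}|(\nabla_{e'}u_e)^2$, and $|\pi_{e'}-X_{e'}|\ge c$. The last sum absorbs the terms $\pm2u_eJ_{ee'}\nabla_{e'}u_e$ at a cost $Cu_e^2\sum_{e'}J_{ee'}^2\le Cu_e^2/n$. Thus $\phi=\sum_eS_eu_e^2$ satisfies
\[
(\partial_t-L)\phi\le(-2+C/n)\phi+2\sum_{e,e'}S_eu_eJ_{ee'}u_{e'} .
\]
The double sum is at most $C\phi$ at every graph, by Schur's test.

Now let $X\in\cR$. Let $U$ and $\widetilde S$ be the kernels with entries $u_e$ and $\pi_e(1-\pi_e)$. By~\eqref{eq:disc} and~\eqref{eq:nearA}, the double sum equals $\frac{n^2}{2}\langle\cA SU,\widetilde SU\rangle+o(\phi)$. Moreover $\|\widetilde S-S\|_\row=o(1)$, so the Cauchy--Schwarz inequality gives $\|r_{(\widetilde S-S)U}\|_2=o(\|U\|_2)$. We may therefore replace $\widetilde S$ by $S$. Since $\cA$ is negative semidefinite, $(\partial_t-L)\phi\le-\phi$ on $\cR$.

Let $\theta_t$ be the time spent outside $\cR$ before time $t$. The Feynman--Kac formula gives $\phi(t,X)\le n^2\,\E_Xe^{-t+C\theta_t}$. Suppose that $\rho(X-A)\le\eta_0$ and $t\le n$. By Step 2 and Markov's inequality, $\theta_t\le T/2+1$ except with probability $e^{-n^{c_1}}$, for some $c_1\in(0,1)$. At $t_*=n^{c_1/2}$ we obtain
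\[
\phi(t_*,X)\le n^Ce^{-t_*}+n^2e^{Ct_*-n^{c_1}},
\]
which is negligible.

\emph{Step 4: conclusion.} For $X,X'\in\cR$ let $Y_\vartheta\sim\G((1-\vartheta)X+\vartheta X')$. Then
\[
P_{t_*}f(X')-P_{t_*}f(X)=\int_0^1\sum_e(X'_e-X_e)\,\E\,\nabla_eP_{t_*}f(Y_\vartheta)\,d\vartheta .
\]
By~\eqref{eq:conc}, $\rho(Y_\vartheta-A)\le\eta_0$ w.o.p., so the right side is negligible by Step 3. Averaging over $X'\sim\nu$ and using the end of Step 2 proves (2).
\end{proof}

We fix this $\kappa$. A sample of $\G(A)$ lies in $\cR$ w.o.p., so we can sample from $\nu_{\bs,\tau}$ in polynomial time with negligible error. Moreover $\log Z_0(\bs)=-\sum_e\log(1-A_e)$ up to a negligible error, and
\begin{equation}\label{eq:thermo}
\log Z_1(\bs)-\log Z_0(\bs)=\int_0^1\E_{\nu_{\bs,\tau}}\Big[\cH_\bs(X)-\sum_e\logit(A_e)X_e\Big]d\tau .
\end{equation}
The quantity in brackets is $O(n^2)$. Averaging it over independent samples of $(\tau,X)$ estimates $Z_1(\bs)$ within a factor $1\pm\eps'$, with failure probability $\eps'$, in time polynomial in $n$ and $1/\eps'$. This holds for all $\eps'\ge e^{-n^c}$.

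\subsection{Analysis of the sampler}\label{sec:sampler}

Say that $\bs$ and $\bs'$ \emph{match to order $D$} if
\[
\sum_{i:\chi(i)=\ell}s_i^\alpha=\sum_{i:\chi(i)=\ell}(s_i')^\alpha
\]
for every color $\ell$ and every multi-index $\alpha$ with $|\alpha|\le D$.

\begin{proposition}\label{prop:moments}
There is $D$, depending only on $H$, such that $|\log Z_1(\bs)-\log Z_1(\bs')|\le1$ whenever $\bs$ and $\bs'$ match to order $D$.
\end{proposition}

To see why this is plausible, note that $\log Z_1$ is symmetric within each color class and that its arguments are of size $n^{-c}$. If its Taylor series were well behaved, a bounded number of terms would suffice, and these are polynomials in the power sums. The proof, in Section~\ref{sec:moments}, does not use Taylor series in $\bs$. It relies on the stationarity of the anchored chain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{state} is a pair $\omega=(\fd,\bz)$, where $\bz\in(\Z^k)^n$ is such that $s_i=z_i/n-r_A(i)$ defines an anchor configuration. Put
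\[
\Theta=\sum_{z\in\Z}e^{-\lambda z^2/(2n)},\qquad Q(\omega)=\Theta^{-kn}Z_1(\bs),\qquad \nu_\omega=\nu_{\bs,1}.
\]
Then
\begin{equation}\label{eq:joint}
Q(\omega)\nu_\omega(X)=\mathbf 1_{\cR(\fd)}(X)\,e^{\cH(X)}\prod_i\Theta^{-k}e^{-\lambda|z_i-nr_X(i)|^2/(2n)} .
\end{equation}
The vectors $nr_X(i)$ have integer entries, so the product is a probability mass function of $\bz\in(\Z^k)^n$. By Proposition~\ref{prop:typical}(2),
\begin{equation}\label{eq:over}
\sum_\omega Q(\omega)\le n^CZ_n .
\end{equation}
If $\fd$ fits $X$, then this mass function is concentrated w.o.p.\ on those $\bz$ for which $(\fd,\bz)$ is a state, because $n\delta\ge n^{5/6}$.

Divide the states into \emph{classes} according to $\delta$, the sizes of the blocks, the values of $A$, and the integers $\sum_{\chi(i)=\ell}z_i^\alpha$ with $|\alpha|\le D$. There are polynomially many classes. For each color, the number of sequences with prescribed power sums can be computed by adding one term at a time, since the partial sums take polynomially many values. So in polynomial time we can compute the size $|\mathcal C|$ of each class and sample uniformly from it.

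The weight $Q$ is invariant under relabelling of the vertices. By Proposition~\ref{prop:moments}, it varies within a class by a factor at most $e$. Estimate $Q$ within a factor $2$ at one state of each class, and let $\bar Q_{\mathcal C}$ be six times the estimate. Then
\[
Q(\omega)\le\bar Q_{\mathcal C}\le33\,Q(\omega)\quad(\omega\in\mathcal C),\qquad \bar Z:=\sum_{\mathcal C}|\mathcal C|\bar Q_{\mathcal C}\le n^CZ_n ,
\]
where the last bound is~\eqref{eq:over}. A \emph{trial} consists of the following steps.
\begin{enumerate}
\item Choose a class with probability $|\mathcal C|\bar Q_{\mathcal C}/\bar Z$, and a uniform state $\omega=(\fd,\bz)$ in it.
\item Continue with probability $Q(\omega)/\bar Q_{\mathcal C}$. Otherwise the trial fails.
\item Draw $X\sim\nu_\omega$. Output $X$ if $\fd(X)=\fd$. Otherwise the trial fails.
\end{enumerate}
By~\eqref{eq:joint}, a graph $X$ that is fitted by some description is output with probability $e^{\cH(X)}/\bar Z$, up to a negligible relative error. No other graph is output. Apply Proposition~\ref{prop:typical}(1). Conditionally on success, the output is within negligible distance of $\mu_n$. The probability of success is $Z_n/\bar Z\ge n^{-C}$, again up to a negligible relative error.

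Run $N=\lceil n^{C'}\eps^{-2}\rceil$ independent trials, with $C'$ large. Return the first output, or an arbitrary graph if there is none. Let $\widehat Z$ be $\bar Z$ times the fraction of successful trials. By Chebyshev's inequality, both conclusions of the theorem hold with room to spare.

In the actual algorithm, step (2) uses the estimate from~\eqref{eq:thermo} with accuracy $\eps'$, and step (3) uses the anchored chain. This changes the law of a trial by $O(\eps')$ plus a negligible amount. Take $\eps'$ to be a small multiple of $\eps/N$, and compute the numbers $\bar Q_{\mathcal C}$ with total failure probability at most $\eps'$. If $\eps\ge e^{-n^c}$ with $c$ small enough, the accumulated error is less than $\eps/10$.
\end{proof}

\section{Remaining proofs}

\subsection{Dependence on the anchors}\label{sec:moments}

Fix $\fd$ and $\tau$. Put $\xi=X-A$ and $\epsilon=\delta^\kappa$. A \emph{diagram} $\Gamma$ is a simple graph, possibly with isolated vertices, in which each vertex $a$ has a color $\ell_a$ and a multi-index $\alpha_a$. Its value is
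\[
t_\Gamma(U)=\int\prod_a\mathbf 1_{I_{\ell_a}}(x_a)\,s(x_a)^{\alpha_a}\prod_{ab\in E(\Gamma)}U(x_a,x_b)\,dx,
\]
where $s(x)$ is the anchor of the vertex containing $x$. Its \emph{weight} is $|E(\Gamma)|+\sum_a|\alpha_a|$. A \emph{combination} is a linear combination of values $t_\Gamma(\xi)$, taken over a finite set of diagrams that does not depend on $n$, with bounded coefficients that do not depend on $X$ or $\bs$. \emph{Rooted} diagrams and combinations are defined in the same way, with two vertices placed at the ends of a given pair and not integrated.

We have $\xi^2=A(1-A)+(1-2A)\xi$ entrywise, and $\xi_{ii}=-A_{ii}$. So loops and multiple edges can always be removed. By inclusion and exclusion, the contribution of non-injective maps to a diagram is $n^{-1}$ times a combination.

Call a combination $g$ \emph{$j$-determined} if there are $D$ and $C$ such that
\[
|\E_{\nu_{\bs,\tau}}g-\E_{\nu_{\bs',\tau}}g|\le C\epsilon^j
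\]
whenever $\bs$ and $\bs'$ match to order $D$, uniformly in $\fd$ and $\tau$. Here $g$ is evaluated with $\bs$ in the first expectation and with $\bs'$ in the second.

\begin{lemma}\label{lem:determined}
Every combination is $j$-determined for every $j\ge0$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Assume the claim for $j-1$. Then $\delta g$ and $g/n$ are $j$-determined for every combination $g$. Write $\nu=\nu_{\bs,\tau}$.

\emph{Step 1: diagrams of large weight.} It suffices to show that the injective part of $t_\Gamma(\xi)$ has expectation $O(\epsilon^j)$. This is clear if $\sum_a|\alpha_a|\ge j$. Otherwise, if the weight exceeds a threshold depending on $j$, the diagram has at least $4j$ non-isolated vertices.

Use the coupling of Proposition~\ref{prop:local}(1), and expand $\xi=(Y-A)+(X-Y)$ on each edge. In a given term, let $B$ be the set of vertices that meet an edge carrying $X-Y$. If $|B|\ge2j$, these edges contain a forest with $j$ edges. The term is then at most $\|X-Y\|_\row^j$, which is at most $\epsilon^j$ w.o.p.

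If $|B|<2j$, fix the images of the vertices of $B$ and bound the edges inside $B$ by one. What remains is a normalized sum of products of the independent centered entries of $Y-A$, with at least $2j$ free non-isolated vertices. In its fourth moment, every edge must occur at least twice, so the image of each such vertex is shared by two of the four factors. The fourth moment is therefore $O(n^{-4j})$. The maximum over the at most $n^{2j}$ placements of $B$ has expectation $O(n^{-j/2})=O(\epsilon^j)$.

\emph{Step 2: the remaining diagrams.} We argue by downward induction on the weight $w$ and, for fixed $w$, by upward induction on the number $m$ of edges. If $m=0$, the diagram is a product of normalized power sums and there is nothing to prove. For $m\ge1$ define
\[
g(U)=\int_0^\infty t_\Gamma(\cU_tU)\,dt,\qquad\text{so that}\qquad Dg(U)[(S\cA-1)U]=-t_\Gamma(U).
\]
By Lemma~\ref{lem:linear}, applying $\cU_t$ either keeps an edge, or replaces it by a pendant edge at one of its ends, or replaces it by a new disjoint edge. The coefficients are integrable in $t$. Hence $g(\xi)$ is a combination of diagrams with $m$ edges and weight $w$.

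Next we expand the update probabilities. Substitute $X=A+\xi$ in $\nabla_e\cH_{\bs,\tau}$. By (D1), the difference $\nabla_e\cH_{\bs,\tau}-\logit A_e$ is the sum of four terms:
\begin{itemize}
\item $\cA\xi(e)$;
\item a linear function of the anchors at the ends of $e$;
\item a combination of rooted diagrams that have at least two edges and no edge joining the roots;
\item $\delta$ times a rooted combination, which collects the error in (D1) and the $O(1/n)$ terms in~\eqref{eq:disc}.
\end{itemize}
By Proposition~\ref{prop:local}(1), Lemma~\ref{lem:count}(a) and~\eqref{eq:conc}, this difference is $O(\epsilon)$ for all $e$, w.o.p.\ under $\nu$. Taylor's formula for $\sigma$ at $\logit A_e$ then gives, w.o.p.,
\[
\pi_e-X_e=(S\cA-1)\xi(e)+R_1(e)+R_2(e)+\delta R_3(e)+O(\epsilon^j).
\]
Here $R_1$ is linear in the anchors at the ends of $e$, $R_2$ is a combination of rooted diagrams of weight at least $2$ with no edge joining the roots, and $R_3$ is a rooted combination.

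On the term of a diagram that comes from an injective map, $L$ acts by replacing one factor $\xi_e$ at a time by $\pi_e-X_e$. The other terms carry a factor $1/n\le\delta$. Since $\sum_e|\nabla_eg|\le C$, we obtain w.o.p.
\begin{equation}\label{eq:SD}
Lg=-t_\Gamma(\xi)+Dg(\xi)[R_1]+Dg(\xi)[R_2]+\delta g'+O(\epsilon^j)
\end{equation}
for some combination $g'$. The diagrams in $Dg(\xi)[R_1]$ have weight $w$ and $m-1$ edges. Those in $Dg(\xi)[R_2]$ are simple and have weight at least $w+1$. So these two terms and $\delta g'$ are $j$-determined, by the three induction hypotheses.

Finally, $\E_\nu Lg$ is negligible. Indeed, by reversibility only the transitions that leave $\cR$ contribute to it. They start at graphs with $\rho(\xi)\ge\delta^\kappa-2/n$, and these have negligible probability by Proposition~\ref{prop:local}(1). Taking expectations in~\eqref{eq:SD} shows that $t_\Gamma(\xi)$ is $j$-determined.
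\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
The quantity in brackets in~\eqref{eq:thermo} is $n^2$ times a combination, and $Z_0(\bs)$ does not depend on $\bs$. Apply Lemma~\ref{lem:determined} with $j$ so large that $\delta_{M^2}^{\kappa j}\le n^{-3}$.
\end{proof}

\subsection{Rows near a step kernel}\label{sec:cover}

We use the following theorem of Ax~\cite{Ax}. Let $y_1,\dots,y_q$, with $q\ge1$, be holomorphic functions on a disc that are linearly independent over $\mathbb Q$ modulo constants. Then $\C(y_1,\dots,y_q,e^{y_1},\dots,e^{y_q})$ has transcendence degree at least $q+1$ over $\C$.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
In this proof the constants may depend on $A$. We may assume that its $k$ blocks have positive measure. Let $\Pi$ denote averaging over the blocks, and identify step functions with vectors $r\in\C^k$. Put $g_0(r)=r-\sigma(G_A(r))$.

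\emph{Step 1: the zeros of $g_0$ in $[0,1]^k$ are isolated in $\C^k$.} If not, the zero set contains a nonconstant holomorphic disc $r(\cdot)$. On this disc the functions $y_\ell=G_A(r)_\ell$ are polynomials in $r$, and $r_\ell=\sigma(y_\ell)$. In particular they are not all constant. After reordering, let $y_1,\dots,y_q$ be a maximal subfamily that is linearly independent over $\mathbb Q$ modulo constants. Every $e^{y_\ell}$ is algebraic over $\C(e^{y_1},\dots,e^{y_q})$. Hence so is every $r_\ell$, and hence so is every $y_\ell$. This contradicts Ax's theorem.

There are thus finitely many zeros in $[0,1]^k$. Around each choose a closed complex ball $\mathbb B$, of small radius $b$, that contains no other zero.

\emph{Step 2: reduction to finitely many dimensions.} Let $\mathcal D$ be the set of complex functions $v$ with $\Pi v=0$, $\|v\|_\infty\le2$ and $\|v\|_2\le b$. Let $r\in\mathbb B$ and $v\in\mathcal D$. If $b$ is small, then $|\operatorname{Im}G_W(r+v)|\le\pi/2$ by Lemma~\ref{lem:count}(a). On this strip $|\sigma|\le1$ and $|\sigma'|\le1$. Since $G_A(r+v)=G_A(r)$, parts (b) and (c) of the lemma give
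\begin{equation}\label{eq:LS}
\|\sigma(G_W(r+v))-\sigma(G_A(r))\|_2\le C\eta^{1/2},
\end{equation}
and show that $\sigma(G_W(r+v))$ is $C\eta^{1/2}$-Lipschitz in $v\in\mathcal D$ for the $L^2$ norm.

For small $\eta$, the map $v\mapsto(1-\Pi)\sigma(G_W(r+v))$ is therefore a $\frac12$-contraction of $\mathcal D$. Its fixed point $v(r)$ is a uniform limit in $L^2$ of holomorphic iterates. So it is holomorphic and bounded, and uniformly Lipschitz on the concentric ball of half the radius. The function
\[
g(r)=r-\Pi\sigma(G_W(r+v(r)))
\]
is holomorphic, and $|g-g_0|\le C\eta^{1/2}$ on $\mathbb B$.

Now let $f$ be as in the proposition, and put $r=\Pi f$ and $v=f-r$. The estimate~\eqref{eq:LS} also holds for this real pair, so $|g_0(r)|$ and $\|v\|_2$ are $O(\eta^{1/2})$. For small $\eta$, the point $r$ lies in one of the half-balls and $v\in\mathcal D$. The contraction property gives $\|v-v(r)\|_2\le2\epsilon$, and then $|g(r)|\le C\epsilon$.

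\emph{Step 3: covering $\{|g|\le C\epsilon\}$.} Let $2\theta=\min_{\partial\mathbb B}|g_0|>0$, and let $d$ be the multiplicity of the zero of $g_0$ in $\mathbb B$. Take $\eta$ so small that $|g-g_0|<\theta$. By Rouch\'e's theorem in several variables, $g$ is a proper map of degree $d$ over the ball $\{|w|<\theta\}$; see~\cite{Chi}. For each coordinate $\ell$, the monic polynomial
\[
p(\zeta,w)=\prod_{r\in\mathbb B,\ g(r)=w}(\zeta-r_\ell),
\]
with the product taken with multiplicities, has bounded holomorphic coefficients in $w$. Since $p(r_\ell,g(r))=0$, Cauchy's estimate gives $|p(r_\ell,0)|\le C|g(r)|$. So if $|g(r)|\le C\epsilon$, then $r_\ell$ is within $C\epsilon^{1/d}$ of one of the $d$ roots of $p(\cdot,0)$.

The possible values of $r$ in $\mathbb B$ thus lie in $d^k$ balls of radius $C\epsilon^{1/d}$. By Step 2, the same holds for $f$ in $L^2$, with a larger $C$. Take the union over the zeros of $g_0$, and decrease the exponent and $\eta$ to absorb the constant.
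\end{proof}

\subsection{Multipodality}

Let $W$ be a maximizer of $\Phi$, and write $h=h_W$. Then $W=\sigma(DH(W))$ almost everywhere, since otherwise $\Phi$ would increase along the segment from $W$ towards $\sigma(DH(W))$. Thus
\begin{equation}\label{eq:EL}
W(x,y)=\sigma(h(W_x,W_y)).
\end{equation}

Let $\cT\subset L^1[0,1]$ be the support of the law of $W_x$, for uniform $x$. Every $f\in\cT$ satisfies $f=\sigma(G_W(f))$. By the weak regularity lemma~\cite[Chapter 9]{Lov} and Lemma~\ref{lem:count}(b),(d), the functions $\sigma(G_W(f))$ with $0\le f\le1$ form a totally bounded set. So $\cT$ is compact. By~\eqref{eq:EL} we may regard $W$ as a Lipschitz kernel on $\cT$, which carries a probability measure of full support. We identify each $t\in\cT$ with its row in $C(\cT)$. If $\cT$ is finite, then $W$ is a step kernel.

\begin{lemma}\label{lem:psd}
If $1-W$ is a positive semidefinite kernel on $\cT$, then $\cT$ is finite.
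\end{lemma}

\begin{proof}
The proof uses the fact that positivity of an analytic kernel propagates; compare~\cite{FH}. Let $\cV$ be the set of $f\in C(\cT;\C)$ such that $f(t)(1+e^{h(f,t)})=e^{h(f,t)}$ for all $t\in\cT$. It is closed and contains $\cT$. The map $f\mapsto h(f,\cdot)$ and its derivative send bounded sets to equicontinuous ones. This has two consequences. Bounded subsets of $\cV$ are precompact. Also, $f\mapsto f-\sigma(h(f,\cdot))$ has a Fredholm derivative at each point of $\cV$. By the implicit function theorem, $\cV$ is therefore locally contained in a finite-dimensional complex submanifold.

Put $\mathsf k(f,g)=1/(1+e^{h(f,\bar g)})$. This kernel is Hermitian. It satisfies $0<\mathsf k(f,f)<1$, because $h(f,\bar f)$ is real. For $f\in\cV$ and $t\in\cT$ it equals $1-f(t)$. By Zorn's lemma there is a maximal set $\cZ$, with $\cT\subset\cZ\subset\cV$, on which $\mathsf k$ is finite and positive semidefinite. The Cauchy--Schwarz inequality gives $|\mathsf k|\le1$ on $\cZ\times\cZ$. In particular $\|1-f\|_\infty\le1$ on $\cZ$. The closure of $\cZ$ has the same properties, so $\cZ$ is compact.

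Fix $f_0\in\cZ$. Choose a holomorphic embedding $\iota$ of a neighborhood of the closed polydisc $\overline{\mathbb D}^d$, with $\iota(0)=f_0$, such that $\iota(\mathbb D^d)$ contains a neighborhood of $f_0$ in $\cV$. After shrinking it, we have $|1+e^{h(f,\bar g)}|\ge1/2$ for all $f,g\in\cZ\cup\iota(\overline{\mathbb D}^d)$. Let $E=\{z\in\mathbb D^d:\iota(z)\in\cZ\}$. Let $\widehat E$ be the common zero set of the functions in the Hardy space $H^2(\mathbb D^d)$ that vanish on $E$.

The functions $z\mapsto\iota(z)(t)-\sigma(h(\iota(z),t))$ vanish on $E$, so $\iota(\widehat E)\subset\cV$. Evaluation at a point of $\widehat E$ is a limit, in the dual of $H^2$, of linear combinations of evaluations at points of $E$. The functions $\mathsf k(\iota(\cdot),g)$ with $g\in\cZ$ belong to $H^2$. The bounded kernel $\mathsf k(\iota(z),\iota(z'))$ defines a bounded Hermitian form on the dual. Hence $\mathsf k$ is positive semidefinite on $\cZ\cup\iota(\widehat E)$, and maximality gives $E=\widehat E$.

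So $\cZ$ is locally an analytic subset of a polydisc. It is compact and locally connected, so it has finitely many connected components. On each of them every function $f\mapsto f(t)$ is constant, by the maximum principle. Thus $\cZ$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pod}]
(1) Let $\varphi$ be a bounded function on $[0,1]$ with mean zero. Keep the kernel $W$, and replace the measure $dx$ by $(1+\epsilon\varphi(x))\,dx$. For small $|\epsilon|$ this defines another graphon. Its free energy is a polynomial in $\epsilon$ with a local maximum at $0$. By~\eqref{eq:EL},
\[
W\cdot DH(W)-W\log W-(1-W)\log(1-W)=-\log(1-W).
\]
Hence the coefficient of $\epsilon^2$ is
\[
\iint\varphi(x)\varphi(y)\big(-\log(1-W(x,y))+N(x,y)\big)\,dx\,dy\le0 .
\]
Here $N$ is the contribution of the pairs $\{a,b\}$ of non-adjacent vertices of the graphs $F$. Cliques have no such pairs. In a complete multipartite graph, $a$ and $b$ have the same neighbors, so the pair contributes
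\[
\beta_F\int\prod_{c\sim a}W(x,x_c)W(y,x_c)\prod_{cd\in E(F-a-b)}W(x_c,x_d).
\]
This kernel is positive semidefinite when $\beta_F\ge0$. Therefore $-\log(1-W)$ is negative semidefinite on functions of mean zero. It is continuous on $\cT$ and the measure has full support, so it is conditionally negative semidefinite on finite subsets of $\cT$. By Schoenberg's theorem~\cite{Sch}, the exponential of the negative of such a kernel is positive semidefinite. So $1-W$ is positive semidefinite, and Lemma~\ref{lem:psd} applies.

(2) Let $d(x)=\int W_x$. In this case $DH(W)(x,y)=p(d(x))+p(d(y))$ for a polynomial $p$ that depends on $W$. By~\eqref{eq:EL}, almost every $d(x)$ is a zero of
\[
u\mapsto u-\int\sigma\big(p(u)+p(d(y))\big)\,dy .
\]
This function is real analytic on $\R$ and unbounded, so it has finitely many zeros in $[0,1]$. Thus $d$ takes finitely many values, and $W$ is a step kernel.

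(3) The maximizers are constant by~\cite[Section 4]{CD}.
\end{proof}

\begin{thebibliography}{APST23}

\bibitem[ARW26]{ARW} J.~Alvarado, J.~Ramon and Y.~Wang. Constrained multi-relational graphons with maximum entropy. arXiv:2607.22383, 2026.

\bibitem[APST23]{APST} S.~Athreya, S.~Pal, R.~Somani and R.~Tripathi. Path convergence of Markov chains on large graphs. arXiv:2308.09214, 2023.

\bibitem[Ax71]{Ax} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93, 1971.

\bibitem[BDE14]{BDE} M.~J. Bannister, W.~E. Devanny and D.~Eppstein. ERGMs are hard. arXiv:1412.1787, 2014.

\bibitem[BBS11]{BBS} S.~Bhamidi, G.~Bresler and A.~Sly. Mixing time of exponential random graphs. \emph{Ann. Appl. Probab.} 21, 2011.

\bibitem[BCDP06]{BCDP} A.-S. Boudou, P.~Caputo, P.~Dai Pra and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.

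\bibitem[BNN24]{BNN} G.~Bresler, D.~Nagaraj and E.~Nichani. Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem[CFG22]{CFG} P.~Cattiaux, M.~Fathi and A.~Guillin. Self-improvement of the Bakry--\'Emery criterion for Poincar\'e inequalities and Wasserstein contraction using variable curvature bounds. \emph{J. Math. Pures Appl.} 166, 2022.

\bibitem[CD13]{CD} S.~Chatterjee and P.~Diaconis. Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41, 2013.

\bibitem[Chi89]{Chi} E.~M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.

\bibitem[EG18]{EG} R.~Eldan and R.~Gross. Exponential random graphs behave like mixtures of stochastic block models. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem[FH77]{FH} C.~H. FitzGerald and R.~A. Horn. On the structure of Hermitian-symmetric inequalities. \emph{J. London Math. Soc.} 15, 1977.

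\bibitem[Gui19]{Gui} A.~Guionnet. \emph{Asymptotics of Random Matrices and Related Models: The Uses of Dyson--Schwinger Equations}. American Mathematical Society, 2019.

\bibitem[JS93]{JS} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22, 1993.

\bibitem[KLM89]{KLM} R.~M. Karp, M.~Luby and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} 10, 1989.

\bibitem[KRRS17]{KRRS} R.~Kenyon, C.~Radin, K.~Ren and L.~Sadun. Multipodal structure and phase transitions in large constrained graphs. \emph{J. Stat. Phys.} 168, 2017.

\bibitem[KLR22]{KLR} F.~Koehler, H.~Lee and A.~Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. In \emph{Conference on Learning Theory}, 2022.

\bibitem[Lov12]{Lov} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

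\bibitem[LZ88]{LZ} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.

\bibitem[OPST24]{OPST} S.~Oh, S.~Pal, R.~Somani and R.~Tripathi. Gradient flows on graphons: existence, convergence, continuity equations. \emph{J. Theoret. Probab.} 37, 2024.

\bibitem[RRS14]{RRS} C.~Radin, K.~Ren and L.~Sadun. The asymptotics of large constrained graphs. \emph{J. Phys. A} 47, 2014.

\bibitem[RY13]{RY} C.~Radin and M.~Yin. Phase transitions in exponential random graphs. \emph{Ann. Appl. Probab.} 23, 2013.

\bibitem[RR19]{RR} G.~Reinert and N.~Ross. Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem[Sch38]{Sch} I.~J. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.} 44, 1938.

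\end{thebibliography}

\end{document}
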